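\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thmintr}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Rlim}{R\!\varprojlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Sums and intersections of adelic groups}
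\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the relative position of all the adelic groups $\A_I(X,\F)$ of a Cohen--Macaulay sheaf on a proper scheme of any dimension over any field. These groups admit a simultaneous normal form, which computes every expression built from them by sums and intersections. The normal form contains Parshin's formula $\A_I\cap\A_J=\A_{I\cap J}$, and it shows that up to commensurability the adelic groups generate a free distributive lattice. For non-proper schemes we give a necessary and sufficient condition for the normal form to exist. We also describe geometrically all varieties over a countable field on which Parshin's formula holds.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a separated equidimensional scheme of finite type and of dimension $d\geq1$ over a field $\Bbbk$, and let $\F$ be a coherent sheaf with support $X$. Put $[d]=\{0,1,\ldots,d\}$. The construction of A.N. Parshin \cite{Pa1} and A.A. Beilinson \cite{Be} attaches to each non-empty $I\subset[d]$ a group $\A_I(X,\F)$, a restricted product over the flags whose members have codimensions given by $I$. One sets $\A_\varnothing(X,\F)=H^0(X,\F)$. For $I\subset J$ there are compatible maps $\varphi_{IJ}\colon\A_I(X,\F)\to\A_J(X,\F)$. We say that $\F$ has the \emph{intersection property} if these maps are injective and
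\begin{equation}\label{eqParshin}
\A_I(X,\F)\cap\A_J(X,\F)=\A_{I\cap J}(X,\F)\tag{1}
\end{equation}
inside $\A_{[d]}(X,\F)$ for all $I$ and $J$. Parshin asked whether locally free sheaves on Cohen--Macaulay projective varieties have this property; see \cite[Introduction]{Ba}.

For the structure sheaf of a regular projective surface, \eqref{eqParshin} is proved in \cite{FP}. R.Ya. Budylin and S.O. Gorchinskiy \cite{BG} treated locally free sheaves on regular surfaces that are projective or defined over an uncountable field. They also showed that \eqref{eqParshin} fails on regular affine surfaces over a countable field. D.V. Osipov \cite{Os} proved the analogue of \eqref{eqParshin} for the adeles of one fixed flag. D. Badulin proved that the $\varphi_{IJ}$ are injective for flat sheaves on a wide class of excellent schemes. He obtained \eqref{eqParshin} for locally free sheaves on normal projective surfaces, and on regular projective threefolds over a countable field \cite[Theorems 1, 6, 8]{Ba}.

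Formula \eqref{eqParshin} describes only a small part of the position of the adelic groups. Their sums appear in the cohomology of the adelic complex and in adelic duality. For this reason Parshin considered the lattice that they generate under both operations. On a surface he found that, up to commensurability, it is the free distributive lattice on three generators \cite[Section 1.4, Theorem 1]{Pa2}. This suggests the problem of classifying the whole system of subspaces $\A_I(X,\F)\subset\A_{[d]}(X,\F)$ up to isomorphism.

\subsection*{Main results}
We solve this problem in the setting of Parshin's question, and more generally. For $I\subset[d]$ put
$$V_I=\Big\{v\in\Bbbk^I\ \Big|\ \sum_{i\in I}v_i=0\Big\}\subset\Bbbk^{[d]}.$$
We say that the adelic groups of $\F$ \emph{have a normal form} if there are vector spaces $B_P$, $\varnothing\neq P\subsetneq[d]$, and $\Bbbk$-linear isomorphisms
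\begin{equation}\label{eqNormal}
\A_I(X,\F)\;\cong\;\bigoplus_{p=0}^dH^p(X,\F)\otimes\Lambda^pV_I\ \oplus\ \bigoplus_{P\subset I}B_P,\qquad I\subset[d],\tag{2}
\end{equation}
under which all the maps $\varphi_{IJ}$ become the evident inclusions.

\begin{thmintr}[Theorems \ref{thmNormal} and \ref{thmLattice}]\label{intr1}
Let $X$ be proper over an arbitrary field. The adelic groups of $\F$ have a normal form if and only if $\F$ is Cohen--Macaulay. In this case:

$1)$ $\F$ has the intersection property;

$2)$ the lattice generated by the groups $\A_I(X,\F)$ is distributive if and only if $H^p(X,\F)=0$ for $0<p<d$;

$3)$ all the $B_P$ are infinite-dimensional, and the commensurability classes of the $d+1$ groups $\A_{[d]\setminus i}(X,\F)$ freely generate a distributive lattice.
\end{thmintr}

The proof rests on an exactness theorem. For disjoint $I,J\subset[d]$ consider the complex
$$Q_{I,J}(\F)\colon\quad \A_I(X,\F)\longrightarrow\bigoplus_{j\in J}\A_{I\cup j}(X,\F)\longrightarrow\ldots\longrightarrow\A_{I\cup J}(X,\F),$$
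placed in degrees $0,\ldots,|J|$. Exactness below the top degree is the injectivity of $\varphi$ when $|J|=1$, and amounts to \eqref{eqParshin} when $|J|=2$. Let $T_{I,J}(\F)$ be the same complex with $H^0(X,\F)$ replaced by $R\Gamma(X,\F)$ if $I=\varnothing$. For a variety $Y$ with dualizing complex $\omega_Y^\bullet$, normalized to begin in degree $0$, put
$$e(Y)=\inf\{i\mid\Ext^i_Y(\Bbbk(Y),\omega^\bullet_Y)\neq0\}.$$
We say that $X$ \emph{satisfies} $(E_r)$ if $e(Y)\geq\min(r,\dim Y)$ for all closed subvarieties $Y\subset X$. Proper schemes satisfy $(E_r)$ for all $r$.

\begin{thmintr}[Theorems \ref{thmCriterion} and \ref{thmNormal}, corollary \ref{corInter}]\label{intr2}
Let $r\geq1$. All the complexes $T_{I,J}(\F)$ are exact in degrees less than $\min(r,|J|)$ if and only if $\F$ satisfies Serre's condition $(S_r)$ and $X$ satisfies $(E_r)$. For $r=2$ these conditions are equivalent to the intersection property, and for $r=d$ to the existence of a normal form.
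\end{thmintr}

Taking $I=\varnothing$ and $J=\{1,\ldots,d\}$, one recovers \cite[Proposition 7]{Ba} without the countability assumption. The next two theorems make $(E_r)$ explicit. Define $n=n(\Bbbk)$ by $|\Bbbk|+\aleph_0=\aleph_n$, with $n=\infty$ if $|\Bbbk|\geq\aleph_\omega$.

\begin{thmintr}[Theorem \ref{thmOverAffine}]\label{intr3}
If $r\leq n+1$, then every $X$ satisfies $(E_r)$. If $X$ has a proper surjective morphism to an affine scheme of dimension $s$, then $X$ satisfies $(E_r)$ if and only if $\min(r,s)\leq n+1$. On such a scheme a normal form exists if and only if $\F$ is Cohen--Macaulay and $s\leq n+1$.
\end{thmintr}

\begin{thmintr}[Theorem \ref{thmCountable}]\label{intr4}
Let $\Bbbk$ be finite or countable. Then $\F$ has the intersection property if and only if $\F$ satisfies $(S_2)$ and a resolution of singularities of every closed surface in $X$ carries a non-zero effective divisor $D$ with complete support and $D^2\geq0$.
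\end{thmintr}

Thus the validity of \eqref{eqParshin} is decided in geometric terms for every $X$ over every field. For $r>\max(2,n+1)$ and $X$ not proper over an affine scheme, we do not have a geometric description of $(E_r)$.

Limits over all closed subschemes were applied to \eqref{eqParshin} in \cite{BG} and \cite{Ba}. Our induction uses a derived form of this idea, together with the fact that $\RHom(\Bbbk(Y),-)$ kills modules complete along a smaller subvariety. This fact is basic in the theory of cosupport, cf.\ \cite{NY}. The sources of other ingredients are named where they are used.

\section{Preliminaries}

All schemes are separated and of finite type over $\Bbbk$. A \emph{variety} is an integral scheme, and a \emph{surface} is a variety of dimension two. The letters $X$, $d$, $\F$, $n$ keep the meaning they have in the introduction. For a complex $C$ we denote by $\inf C$ the least $i$ with $H^i(C)\neq0$, with $\inf C=\infty$ if $C$ is acyclic. The sign $\simeq$ denotes an isomorphism in the derived category.

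The \emph{depth} of an arbitrary $\OO_{X,x}$-module $M$ is the infimum of those $q$ for which $H^q_{\m_x}(M)\neq0$. The sheaf $\F$ satisfies $(S_r)$ if $\depth\F_x\geq\min(r,\codim x)$ for all $x\in X$. So $(S_d)$ means that $\F$ is Cohen--Macaulay.

\subsection{Adelic groups}
We write $\A_I(\G)$ for $\A_I(X,\G)$, and we identify an $\OO_{X,x}$-module with its direct image under $\Spec\OO_{X,x}\to X$. We use the following facts from \cite[Proposition 2.1.1, Section 2.2, Proposition 5.1.3]{Hu}.

For $I\neq\varnothing$ the functor $\A_I$ on quasicoherent sheaves is exact and commutes with filtered colimits. If $\G$ is coherent and $i=\min I$, then
\begin{equation}\label{eqRec}
\A_I(\G)=\prod_{\codim x=i}\ \varprojlim_l\ \A_{I\setminus i}(\G_x/\m_x^l\G_x).
\end{equation}
(Flags not contained in $\overline{\{x\}}$ contribute nothing to the factor at $x$.) The transition maps in these limits are surjective. The map $\A_{I\setminus i}(\G)\to\A_I(\G)$ is induced by the morphisms $\G\to\G_x/\m_x^l\G_x$. For $j\in I\setminus i$ the map $\A_{I\setminus j}(\G)\to\A_I(\G)$ is induced through \eqref{eqRec} by $\A_{I\setminus\{i,j\}}\to\A_{I\setminus i}$. It follows from \eqref{eqRec} that $\A_I$ vanishes on quasicoherent sheaves whose stalks in codimension $\min I$ are zero.

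For $J\subset[d]$ let $\C_J(\G)$ be the curtailed adelic complex, with terms
$$\C_J^p(\G)=\bigoplus_{P\subset J,\ |P|=p+1}\A_P(\G),\qquad p\geq0.$$
The complex $\C_{[d]}(\G)$ of reduced adeles computes $H^\bullet(X,\G)$, and $\C_J(\G)$ is its quotient.

\subsection{Cubical complexes}
\begin{df}
A \emph{diagram} $A=(A_I)$ is a functor from the ordered set of all subsets of $[d]$ to $\Bbbk$-vector spaces. For disjoint $I,J\subset[d]$ let $Q_{I,J}(A)$ be the complex with terms
$$Q^p_{I,J}(A)=\bigoplus_{P\subset J,\ |P|=p}A_{I\cup P}$$
and the alternating \v Cech differential. We write $Q_{I,J}(\G)$ when $A_I=\A_I(\G)$.
\end{df}

For $j\notin I\cup J$ the complex $Q_{I,J\cup j}$ is isomorphic to the shifted cone of $Q_{I,J}\to Q_{I\cup j,J}$. In particular, there is an exact sequence
\begin{equation}\label{eqCube}
0\longrightarrow Q_{I\cup j,J}[-1]\longrightarrow Q_{I,J\cup j}\longrightarrow Q_{I,J}\longrightarrow0.
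\end{equation}

\begin{df}
Put $T_{I,J}(\G)=Q_{I,J}(\G)$ for $I\neq\varnothing$, and
$$T_{\varnothing,J}(\G)=\mathrm{Cone}\big(\C_{[d]}(\G)\to\C_J(\G)\big)[-1].$$
\end{df}

The functors $T_{I,J}$ are exact and commute with filtered colimits. We extend them to bounded below complexes of sheaves by taking total complexes, and they preserve quasi-isomorphisms. There is an inclusion $Q_{\varnothing,J}(\G)\subset T_{\varnothing,J}(\G)$. The quotient has cohomology $H^p(X,\G)$ in each degree $p\geq1$, and no other cohomology. Hence this inclusion is injective on $H^0$ and $H^1$, and it is a quasi-isomorphism if $\G$ has no higher cohomology.

\subsection{Punctual sheaves}
A sheaf is \emph{punctual at $x$} if it comes from an $\OO_{X,x}$-module in which every element is killed by a power of $\m_x$. Such a sheaf is constant on $\overline{\{x\}}$, hence flasque. The residue field $\Bbbk(x)$ is an example. Put $J_{>c}=\{j\in J\mid j>c\}$.

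\begin{lemma}\label{lemPunctual}
Let $M$ be punctual at a point $x$ of codimension $c$. If $c\in J$, or if $I$ has an element smaller than $c$, then $T_{I,J}(M)$ is acyclic. Otherwise $T_{I,J}(M)\simeq T_{I\setminus c,J_{>c}}(M)$. In all cases $\inf T_{I,J}(M)\geq\inf T_{I,J}(\Bbbk(x))$.
\end{lemma}
\begin{proof}
Since $M$ is flasque, we may work with $Q_{I,J}$. We have $\A_P(M)=0$ if $\min P<c$. Let $P\subset[d]_{>c}$. For a coherent subsheaf $\G\subset M$, formula \eqref{eqRec} gives $\A_{P\cup c}(\G)=\A_P(\G_x)$. Passing to the colimit, we see that $\A_P(M)\to\A_{P\cup c}(M)$ is an isomorphism. The first two assertions follow. The last one holds because $M$ is a filtered colimit of modules of finite length.
\end{proof}

\begin{lemma}\label{lemDepth}
For a quasicoherent sheaf $\G$ we have
\begin{gather*}
\inf T_{I,J}(\G)\geq\min_{x\in X}\big(\depth\G_x+\inf T_{I,J}(\Bbbk(x))\big),\\
H^q\big(Q_{\{c\},\{0,\ldots,c-1\}}(\G)\big)\cong\bigoplus_{\codim x=c}H^q_{\m_x}(\G_x).
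\end{gather*}
\end{lemma}
\begin{proof}
Filter a quasicoherent injective resolution of $\G$ by the codimension of supports. The filtration is finite. Its $b$-th graded piece is the direct sum, over the points $x$ of codimension $b$, of complexes of punctual sheaves representing $R\Gamma_{\m_x}(\G_x)$; see \cite[Chapters II.7 and IV]{Ha}. So the inequality follows from lemma \ref{lemPunctual}. By the same lemma, $Q_{\{c\},\{0,\ldots,c-1\}}$ makes the pieces with $b\neq c$ acyclic, and it takes the piece with $b=c$ to its complex of global sections.
\end{proof}

\subsection{The invariant $e(Y)$}
Let $\pi\colon Y\to\Spec\Bbbk$ be a variety and let $K=\Bbbk(Y)$, regarded as a constant sheaf. Let $\K_Y^\bullet$ be the residual complex representing $\omega_Y^\bullet=\pi^!\Bbbk[-\dim Y]$; see \cite[Chapter VI]{Ha}. Its cohomology is coherent. Its term $\K_Y^p$ is an injective $\OO_Y$-module, the direct sum of the injective hulls of the residue fields at the points of codimension $p$ in $Y$. In particular, $\K_Y^0\cong K$. Put
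$$E(Y)=\Hom_Y(K,\K_Y^\bullet),\qquad\text{so that}\quad e(Y)=\inf E(Y).$$

\begin{lemma}\label{lemDuality}
Let $f\colon Y\to S$ be a proper surjective morphism of varieties and let $\delta=\dim Y-\dim S$. Then $E(Y)$ is quasi-isomorphic to a non-empty product of copies of $E(S)[-\delta]$, and so $e(Y)=e(S)+\delta$. If $Y$ is proper, then $E(Y)\simeq\Hom_\Bbbk(K,\Bbbk)[-\dim Y]$. Hence proper schemes satisfy $(E_r)$ for all $r$.
\end{lemma}
\begin{proof}
We have $\omega_Y^\bullet=f^!\omega_S^\bullet[-\delta]$. Grothendieck duality \cite[Chapter VII.3]{Ha} gives $E(Y)\simeq\RHom_S(Rf_*K,\omega_S^\bullet)[-\delta]$. The sheaf $K$ is flasque, and $f_*K$ is a direct sum of copies of $\Bbbk(S)$. For proper $Y$ take $S=\Spec\Bbbk$.
\end{proof}

\section{Exactness of cubical adelic complexes}

\subsection{Limits over subsheaves of a function field}
Fix a point $x\in X$ of codimension $c$. Put $Y=\overline{\{x\}}$ and $K=\Bbbk(x)$. Let $G$ run over the directed set of non-zero coherent $\OO_Y$-submodules of $K$. For an inverse system $(N_G)$ let $\Rlim N_G$ be the standard complex with terms $\prod_{G_0\subset\ldots\subset G_q}N_{G_0}$; see \cite[\S4]{Je}. For a uniformly bounded system of complexes we take the total complex.

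The functor $\Rlim$ is exact, commutes with products and preserves lower bounds for $\inf$. It takes a constant system to a complex quasi-isomorphic to its value. Suppose that there is a monotone map $\phi$ with $\phi(G)\supset G$ such that all the maps $N_{\phi(G)}\to N_G$ are zero. Then $\Rlim N_G$ is acyclic, since the prism homotopy between the identity and $\phi$ contracts it.

Consider the inverse system of complexes $D_G=\mathcal Hom_Y(G,\K_Y^\bullet)$ on $X$. Their cohomology sheaves are coherent. The term $D_G^p$ is a direct sum of sheaves punctual at points of codimension $c+p$ in $X$. The system $D^0_G$ is constant with value $K$. So we have exact sequences
\begin{equation}\label{eqDG}
0\longrightarrow D_G^{\geq1}\longrightarrow D_G\longrightarrow K\longrightarrow0,
\end{equation}
where $D_G^{\geq1}$ consists of the terms of positive degree.

\begin{lemma}\label{lemLimit}
Let $I,J\subset[d]_{>c}$ be disjoint. Then $\Rlim T_{I,J}(D_G)$ is acyclic if $I\neq\varnothing$, and is quasi-isomorphic to $E(Y)$ if $I=\varnothing$.
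\end{lemma}
\begin{proof}
We first show that $\Rlim\A_P(D_G)$ is acyclic for every non-empty $P\subset[d]_{>c}$. Since $\A_P$ is exact, we may replace $D_G$ by one of its cohomology sheaves $\mathcal H_G$. Let $i=\min P$. For $y\in Y$ of codimension $i$ in $X$ put
$$N^{y,l}_G=\A_{P\setminus i}(\mathcal H_{G,y}/\m_y^l\mathcal H_{G,y}).$$
Since the transition maps in \eqref{eqRec} are surjective, there is an exact sequence of inverse systems
$$0\longrightarrow\A_P(\mathcal H_G)\longrightarrow\prod_{y,l}N_G^{y,l}\longrightarrow\prod_{y,l}N_G^{y,l}\longrightarrow0.$$
Fix $y$ and $l$. As $y\neq x$, there is a non-zero $f\in\m_{Y,y}^l$. Put $\phi(G)=G+f^{-1}G$. The inclusion $G_y\subset\phi(G)_y=f^{-1}G_y$ is $f$ times an isomorphism. Hence the image of $\mathcal H_{\phi(G),y}\to\mathcal H_{G,y}$ lies in $f\mathcal H_{G,y}$, and $N^{y,l}_{\phi(G)}\to N^{y,l}_G$ is zero. So $\Rlim N^{y,l}_G$ is acyclic, and therefore so is $\Rlim\A_P(\mathcal H_G)$.

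This proves the lemma for $I\neq\varnothing$. It also shows that $\Rlim\C_J(D_G)$ is acyclic. The terms of $D_G$ are flasque, so
$$\Rlim T_{\varnothing,J}(D_G)\simeq\Rlim\C_{[d]}(D_G)\simeq\Rlim\Hom_Y(G,\K_Y^\bullet).$$
The last complex is obtained by applying $\Hom_Y(-,\K_Y^\bullet)$ to the standard resolution of $K=\varinjlim G$ with terms $\bigoplus_{G_0\subset\ldots\subset G_q}G_0$. Since the $\K_Y^p$ are injective, it is quasi-isomorphic to $E(Y)$.
\end{proof}

\begin{cor}\label{corE}
For $J=[d]_{>c}$ we have $T_{\varnothing,J}(\Bbbk(x))\simeq E(Y)$.
\end{cor}
\begin{proof}
By lemma \ref{lemPunctual}, $T_{\varnothing,J}(D_G^{\geq1})$ is acyclic. Now apply \eqref{eqDG} and lemma \ref{lemLimit}.
\end{proof}

\begin{prop}\label{propBound}
Let $X$ satisfy $(E_r)$. Then for every quasicoherent sheaf $\G$ and all disjoint $I,J\subset[d]$ we have
$$\inf T_{I,J}(\G)\geq\inf_{x:\ \codim x\notin J}\Big(\depth\G_x+\min\big(r,|J_{>\codim x}|\big)\Big).$$
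\end{prop}
\begin{proof}
By lemmas \ref{lemPunctual} and \ref{lemDepth}, it is enough to prove that
$$\inf T_{I,J}(\Bbbk(x))\geq\min(r,|J_{>c}|),\qquad c=\codim x.$$
We use descending induction on $c$, for all $I$ and $J$ at once. By lemma \ref{lemPunctual}, we may assume that $I,J\subset[d]_{>c}$. Put $m=\min(r,|J|)$.

Let $p\geq1$. If $c+p\in J$, then $T_{I,J}(D_G^p)$ is acyclic. Otherwise $|J_{>c+p}|\geq|J|-(p-1)$, and the induction hypothesis gives
$$p+\inf T_{I,J}(D_G^p)\geq p+\min(r,|J|-p+1)\geq m+1.$$
Hence $\inf\Rlim T_{I,J}(D_G^{\geq1})\geq m+1$. Since $|J|\leq\dim Y$, condition $(E_r)$ gives $e(Y)\geq m$. So $\inf\Rlim T_{I,J}(D_G)\geq m$ by lemma \ref{lemLimit}. The long exact sequence obtained from \eqref{eqDG} now shows that $\inf T_{I,J}(K)\geq m$. For $c=d$ we have $D_G^{\geq1}=0$, so the same argument starts the induction.
\end{proof}

\subsection{Differential operators}
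To prove the converse we must recover $E(Y)$ from the adeles of the single sheaf $\F$. We use the action of differential operators on adeles, which for local factors is due to A. Yekutieli \cite[Section 3.1]{Ye}.

\begin{lemma}\label{lemDiff}
The functors $\A_I$ extend to the category of quasicoherent sheaves and $\Bbbk$-linear differential operators of finite order, and the maps $\varphi_{IJ}$ remain natural.
\end{lemma}
\begin{proof}
We use induction on $|I|$; the case $I=\varnothing$ is clear. Let $\theta\colon\G\to\G'$ have order at most $m$. Suppose first that both sheaves are coherent. Since $\theta(\m_x^{l+m}\G_x)\subset\m_x^l\G'_x$, we get differential operators
$$\G_x/\m_x^{l+m}\G_x\longrightarrow\G'_x/\m_x^l\G'_x$$
compatible with $\theta$ and with each other. By the induction hypothesis and \eqref{eqRec}, they define $\A_I(\theta)$. In general, $\theta$ takes each coherent subsheaf of $\G$ into a coherent subsheaf of $\G'$, because sheaves of principal parts of coherent sheaves are coherent. So we can pass to the colimit. Independence of $m$, compatibility with composition and naturality of the $\varphi_{IJ}$ follow by the same induction from the description after \eqref{eqRec}.
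\end{proof}

\begin{lemma}\label{lemSummand}
Let $\codim x=c$ and $J\subset[d]_{>c}$. Then $Q_{\varnothing,J}(\Bbbk(x))$ is a direct summand of the complex $Q_{\{c\},J}(\F)$.
\end{lemma}
\begin{proof}
Put $M_l=\F_x/\m_x^l\F_x$ and $R=\OO_{X,x}/\m_x^{l+1}$. Lift a transcendence basis of $\Bbbk(x)$ over $\Bbbk$ to $R$. By Hensel's lemma, the field that it generates extends to a subfield $L\subset R$ over which $\Bbbk(x)$ is finite and purely inseparable. Then $R\otimes_LR$ is a local Artinian ring, so the kernel of $R\otimes_LR\to R$ is nilpotent. Hence every $L$-linear map between $R$-modules is a differential operator of finite order. In particular, $M_{l+1}\to M_l$ has a section which is a differential operator.

By lemma \ref{lemDiff}, each morphism of complexes $Q_{\varnothing,J}(M_{l+1})\to Q_{\varnothing,J}(M_l)$ has a section. So $Q_{\varnothing,J}(M_1)$ is a direct summand of $\varprojlim_lQ_{\varnothing,J}(M_l)$, which is a direct factor of $Q_{\{c\},J}(\F)$ by \eqref{eqRec}. Finally, $M_1$ is a non-zero vector space over $\Bbbk(x)$.
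\end{proof}

\subsection{The criterion of exactness}
\begin{thm}\label{thmCriterion}
For $r\geq1$ the following conditions are equivalent:

$1)$ $\inf T_{I,J}(\F)\geq\min(r,|J|)$ for all disjoint $I,J\subset[d]$;

$2)$ $\inf Q_{I,J}(\F)\geq|J|$ for all disjoint $I,J\subset[d]$ with $I\neq\varnothing$ and $|J|\leq r$;

$3)$ $\F$ satisfies $(S_r)$ and $X$ satisfies $(E_r)$.
\end{thm}
\begin{proof}
Condition $3$ implies condition $1$ by proposition \ref{propBound}, because for $c\notin J$ we have
$$\min(r,c)+\min(r,|J_{>c}|)\geq\min(r,c+|J_{>c}|)\geq\min(r,|J|).$$
Condition $1$ contains condition $2$.

Assume condition $2$. Induction on $|J|$ with \eqref{eqCube} gives $\inf Q_{I,J}(\F)\geq\min(r,|J|)$ for all $J$ and all non-empty $I$. Taking $I=\{c\}$ and $J=\{0,\ldots,c-1\}$, we obtain $(S_r)$ from lemma \ref{lemDepth}. Taking $I=\{c\}$ and $J=[d]_{>c}$, we obtain $(E_r)$ from lemma \ref{lemSummand} and corollary \ref{corE}.
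\end{proof}

\begin{cor}\label{corInter}
The sheaf $\F$ has the intersection property if and only if $\F$ satisfies $(S_2)$ and $X$ satisfies $(E_2)$.
\end{cor}
\begin{proof}
The intersection property implies condition $2$ for $r=2$. Conversely, condition $1$ for $r=2$ gives $\inf Q_{I,J}(\F)\geq|J|$ whenever $|J|\leq2$, since $Q_{I,J}\subset T_{I,J}$ is injective on $H^0$ and $H^1$. So all the maps $\varphi$ are injective, and the squares formed by $\A_I$, $\A_{I\cup i}$, $\A_{I\cup j}$, $\A_{I\cup\{i,j\}}$ are cartesian. The square formed by $\A_{I\cap J}$, $\A_I$, $\A_J$, $\A_{I\cup J}$ is pasted from such squares, so it is cartesian too.
\end{proof}

\section{The normal form of adelic groups}

\subsection{Decomposition of diagrams}
Call a diagram $A$ \emph{admissible} if $\inf Q_{I,J}(A)\geq|J|$ for all disjoint $I,J$ with $I\neq\varnothing$. We need two families of examples.

For $P\subset[d]$ let $U^P$ be the diagram with $U^P_I=\Bbbk$ for $P\subset I$ and $U^P_I=0$ otherwise. A morphism $U^P\to A$ is the same as an element of $A_P$. The complex $Q_{I,J}(U^P)$ equals $\Bbbk[-|J|]$ if $J\subset P\subset I\cup J$, and it is acyclic otherwise. So $U^P$ is admissible.

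For $p\geq0$ let $N^p$ be the diagram $I\mapsto\Lambda^pV_I$; thus $N^0=U^\varnothing$. Let $v_0,\ldots,v_d$ be the standard basis of $\Bbbk^{[d]}$, and let $v_P$ be the exterior product of the $v_i$, $i\in P$, in increasing order. Let $\partial$ be the contraction with the sum of the coordinates. For $p\geq1$ the Koszul complex gives exact sequences
\begin{equation}\label{eqKoszul}
\Lambda^{p+2}\Bbbk^I\overset{\partial}{\longrightarrow}\Lambda^{p+1}\Bbbk^I\overset{\partial}{\longrightarrow}\Lambda^pV_I\longrightarrow0.
\end{equation}

\begin{lemma}\label{lemN}
Let $p\geq1$. The diagram $N^p$ is admissible. The complex $Q_{\varnothing,J}(N^p)$ is zero for $|J|\leq p$. For $|J|>p$ its cohomology is one-dimensional, lies in degree $p+1$, and is spanned by the cocycle $u_J=(\partial v_P)_{P\subset J,\,|P|=p+1}$.
\end{lemma}
\begin{proof}
If $i\in I$, then the vectors $v_j-v_i$, $j\in I\setminus i$, form a basis of $V_I$. So on the subsets containing $i$ the diagram $N^p$ coincides with the direct sum of the $U^P$ with $|P|=p$ and $i\notin P$. Hence $N^p$ is admissible, and $Q_{\{i\},J}(N^p)$ is acyclic for $|J|>p$.

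We have $N^p_I=0$ for $|I|\leq p$ and $N^p_I=\Bbbk\,\partial v_I$ for $|I|=p+1$. This proves the remaining assertions for $|J|\leq p+1$. For $|J|>p$ the projection $Q_{\varnothing,J\cup i}(N^p)\to Q_{\varnothing,J}(N^p)$ is a quasi-isomorphism by \eqref{eqCube}. It takes $u_{J\cup i}$, which is a cocycle since $\partial^2=0$, to $u_J$. We conclude by induction on $|J|$.
\end{proof}

Diagrams correspond to the squarefree modules of K. Yanagawa \cite{Ya}. In these terms the next proposition is a version, without finiteness conditions, of S. Goto's theorem that a maximal Buchsbaum module over a regular local ring is a sum of syzygy modules of the residue field \cite{Go}.

\begin{prop}\label{propDiagram}
Let $A$ be an admissible diagram with $\inf Q_{\varnothing,[d]}(A)\geq2$. Put $H_0=A_\varnothing$ and $H_p=H^{p+1}(Q_{\varnothing,[d]}(A))$ for $1\leq p\leq d$. Then there are vector spaces $B_P$ such that
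$$A\cong\bigoplus_{p=0}^dH_p\otimes N^p\ \oplus\bigoplus_{\varnothing\neq P\subsetneq[d]}B_P\otimes U^P.$$
\end{prop}
\begin{proof}
Let $p\geq1$ and let $z=(z_P)$ be a cocycle of degree $p+1$ in $Q_{\varnothing,[d]}(A)$. By \eqref{eqKoszul}, the rule $\partial v_P\mapsto z_P$ defines a morphism $N^p\to A$, and it takes $u_{[d]}$ to $z$. Choosing cocycles that represent bases of the spaces $H_p$, we obtain a morphism
$$\alpha\colon N=\bigoplus_{p=1}^dH_p\otimes N^p\longrightarrow A.$$
By lemma \ref{lemN}, $Q_{\varnothing,[d]}(\alpha)$ is a quasi-isomorphism.

Fix $J\subset[d]$ and consider the maps $H^q(Q_{\varnothing,[d]})\to H^q(Q_{\varnothing,J})$. For $N$ they are bijective when $q\leq|J|$, by lemma \ref{lemN}. For $A$ they are bijective when $q<|J|$ and injective when $q=|J|$. Indeed, by \eqref{eqCube} and admissibility, the kernel of $Q_{\varnothing,[d]}(A)\to Q_{\varnothing,J}(A)$ has no cohomology in degrees at most $|J|$. Therefore $H^q(Q_{\varnothing,J}(\alpha))$ is bijective for $q<|J|$ and injective for $q=|J|$. In degree $|J|$ its cokernel is a quotient of $A_J$. Choose a subspace $B_J\subset A_J$ that maps isomorphically onto this cokernel. Note that $B_\varnothing=H_0$ and $B_{[d]}=0$.

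We obtain a morphism $\beta\colon N\oplus\bigoplus_PB_P\otimes U^P\to A$. Since $Q_{\varnothing,J}(U^P)$ is acyclic for $P\neq J$, the map $Q_{\varnothing,J}(\beta)$ is a quasi-isomorphism for every $J$. If $\beta_P$ is bijective for all $P\subsetneq J$, then this quasi-isomorphism is bijective below the top degree, hence also in the top degree. So every $\beta_J$ is bijective, by induction on $|J|$.
\end{proof}

\begin{thm}\label{thmNormal}
The adelic groups of $\F$ have a normal form if and only if $\F$ is Cohen--Macaulay and $X$ satisfies $(E_d)$. The second condition holds if $X$ is proper.
\end{thm}
\begin{proof}
If $I\neq\varnothing$ and $J$ is disjoint from $I$, then $|J|\leq d$. So by theorem \ref{thmCriterion}, the two conditions say exactly that the diagram $(\A_I(\F))$ is admissible. A diagram of the form \eqref{eqNormal} is admissible. Conversely, $\C_{[d]}(\F)$ computes the cohomology of $\F$. Hence $\inf Q_{\varnothing,[d]}(\F)\geq2$, and proposition \ref{propDiagram} applies with $H_p=H^p(X,\F)$. The last assertion is in lemma \ref{lemDuality}.
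\end{proof}

\subsection{The lattice generated by adelic groups}
For non-empty $P\subset[d]$ put
$$W_P(\G)=H^{|P|}\big(Q_{\varnothing,P}(\G)\big)=\mathrm{coker}\Big(\bigoplus_{i\in P}\A_{P\setminus i}(\G)\longrightarrow\A_P(\G)\Big).$$
A morphism of sheaves that is surjective on $\A_P$ is surjective on $W_P$.

\begin{lemma}\label{lemInfinite}
If $X$ is proper and $\varnothing\neq P\subsetneq[d]$, then $\dim W_P(\F)=\infty$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $P=[d]_{>c}$ with $0\leq c<d$. Let $\G$ be a quasicoherent sheaf with finite-dimensional higher cohomology and with zero stalks in codimension less than $c$. Suppose that its stalks in codimension $c$ have finite length, and that they are non-zero at a finite non-empty set of points $x$. We claim that $\dim W_P(\G)=\infty$.

The kernel and the cokernel of $\G\to\bigoplus_x\G_x$ have zero stalks in codimension at most $c$. By lemmas \ref{lemPunctual} and \ref{lemDepth}, $T_{\varnothing,P}(\G)\simeq\bigoplus_xT_{\varnothing,P}(\G_x)$. By corollary \ref{corE} and lemma \ref{lemDuality}, this is an iterated extension of the complexes $\Hom_\Bbbk(\Bbbk(x),\Bbbk)[-|P|]$. So its cohomology in degree $|P|$ is infinite-dimensional. The same is then true of $Q_{\varnothing,P}(\G)$, which proves the claim. Taking $\G=\F|_Y$ for a closed subvariety $Y$ of codimension $c$, we obtain the lemma for this $P$.

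\emph{Step 2.} Let $j\colon U\to X$ be the inclusion of an affine open subset. Let $M\neq0$ be a coherent Cohen--Macaulay sheaf on $U$ with support of pure codimension $c$, and let $\varnothing\neq P\subsetneq\{c,\ldots,d\}$. We show by descending induction on $c$ that $\dim W_P(j_*M)=\infty$. The functor $j_*$ is exact, and the sheaves $j_*M$ have no higher cohomology.

If $P=[d]_{>c}$, step 1 applies. If $P=\{c\}$, then $W_P(j_*M)$ is the quotient of the sum of the generic stalks of $M$ by $M(U)$, and it is infinite-dimensional because $c<d$. In the other cases choose a non-zero-divisor $f\in\OO(U)$ on $M$ with $M'=M/fM\neq0$. The induction hypothesis applies to $M'$ and $P\setminus c$. If $c\notin P$, then $W_P(j_*M)$ surjects onto $W_P(j_*M')$, and we are done.

Let $c\in P$. The depth of $j_*M$ at $x$ is $\codim x-c$ if $x\in\mathrm{Supp}\,M$, and it is infinite at all other points of $X$. So proposition \ref{propBound} gives $\inf T_{\varnothing,P}(j_*M)\geq|P|$. Moreover, $Q_{\varnothing,P}(j_*M')=Q_{\varnothing,P\setminus c}(j_*M')$. Hence the connecting map of $0\to M\to M\to M'\to0$ embeds $W_{P\setminus c}(j_*M')$ in $W_P(j_*M)$.

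\emph{Step 3.} If $P$ is not covered by step 1, then $P\subsetneq\{c,\ldots,d\}$ for $c=\min P$. Take a closed subvariety $Y$ of codimension $c$. Take an affine open $U$ meeting $Y$ such that $Y\cap U$ is regular and $M=\F|_{Y\cap U}$ is free. The map $\F\to j_*M$ is surjective on stalks in codimension $c$, hence on $\A_P$. Now apply step 2.
\end{proof}

Two subspaces $A$, $A'$ of a vector space are \emph{commensurable} if $(A+A')/(A\cap A')$ is finite-dimensional. This relation is compatible with sums and intersections.

\begin{thm}\label{thmLattice}
Suppose that the adelic groups of $\F$ have a normal form. Then $\F$ has the intersection property. The lattice generated by the $\A_I(\F)$ is distributive if and only if $H^p(X,\F)=0$ for $0<p<d$. If $X$ is proper, then all the $B_P$ are infinite-dimensional, and the commensurability classes of the groups $\A_{[d]\setminus i}(\F)$ freely generate a distributive lattice.
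\end{thm}
\begin{proof}
Sums and intersections are computed separately in each summand of \eqref{eqNormal}. The intersection property follows from $\Lambda^pV_I\cap\Lambda^pV_J=\Lambda^p(V_I\cap V_J)=\Lambda^pV_{I\cap J}$.

For $p=0$ and $p=d$ the space $\Lambda^pV_{[d]}$ is a line. So if the intermediate cohomology vanishes, then all the $\A_I(\F)$ are spanned by subsets of one basis, and the lattice is distributive. Suppose that $H^p(X,\F)\neq0$ with $0<p<d$, and take $J$ with $|J|=p+2$. The lines $\Lambda^pV_{J\setminus j}$, $j\in J$, are pairwise distinct. By the relation $\partial\partial v_J=0$, each of them lies in the sum of the others. This contradicts distributivity.

Let $X$ be proper. Then the first sum in \eqref{eqNormal} is finite-dimensional, so $B_P$ has finite codimension in $W_P(\F)$. By lemma \ref{lemInfinite}, $B_P$ is infinite-dimensional. Let $w$ be a lattice polynomial in $d+1$ variables. Its value on the groups $\A_{[d]\setminus i}(\F)$ is commensurable with the sum of those $B_P$ for which the Boolean function $w$ equals $1$ on the indicator vector of $[d]\setminus P$. All lattice polynomials agree on the two constant vectors. So two polynomials have commensurable values exactly when they define the same Boolean function, that is, when they are equal in the free distributive lattice.
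\end{proof}

\section{Adelic groups on non-proper schemes}

\subsection{Schemes proper over an affine scheme}
We need the value of $e$ on affine varieties. For affine space it is given by the formula conjectured by L. Gruson; see A. Thorup \cite{Th} and T. Nakamura \cite{Na} for the history and for the cases of low degree. The non-vanishing of $E(Y)$ is due to Nakamura, and a specialization argument like the one below occurs in \cite{Ex}. We use the formula only as a tool and claim no priority for it. A proof is included for completeness.

\begin{lemma}\label{lemAffine}
For every variety $Y$ we have $e(Y)\geq\min(\dim Y,n+1)$, with equality if $Y$ is affine.
\end{lemma}
\begin{proof}
Let $R_0\subset R$ be domains with fraction fields $K_0\subset K$. Since $K\otimes^L_{R_0}K_0=K$, for any $R$-module $M$ we have
\begin{equation}\label{eqChange}
\RHom_R(K,M)\simeq\RHom_R\big(K,\RHom_{R_0}(K_0,M)\big).
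\end{equation}

We claim that if $1\leq j\leq n(\Bbbk)+1$ and $R=\Bbbk[t_1,\ldots,t_j]$, then $\Ext_R^i(K,M)=0$ for all $i<j$ and all free modules $M$. For $j=1$ this is clear. Suppose that it holds for $j$ over all fields, and let $|\Bbbk|\geq\aleph_j$. Let $R=\Bbbk[t_1,\ldots,t_j,t]$ and $M=R\otimes_\Bbbk V$. Choose a subfield $\Bbbk_0\subset\Bbbk$ of cardinality $\aleph_{j-1}$. Put $R_0=\Bbbk_0[t_1,\ldots,t_j]$, so that $M=R_0\otimes_{\Bbbk_0}V[t]$. Consider the functor
$$\Phi(W)=\Ext^j_{R_0}(K_0,R_0\otimes_{\Bbbk_0}W)$$
on $\Bbbk_0$-vector spaces. It preserves injections, because they split. By \eqref{eqChange} and the induction hypothesis, $\Ext^i_R(K,M)=0$ for $i<j$, and $\Ext^j_R(K,M)=\Hom_R(K,\Phi(V[t]))$. So it suffices to show that an element $\xi\in\Phi(V[t])$ divisible by all $t-a$, $a\in\Bbbk$, is zero.

The $R_0$-module $K_0$ has a resolution by free modules of rank at most $\aleph_{j-1}$. Fix a basis of $V$ and represent $\xi$ by a cocycle. Its coefficients lie in a subfield $\Bbbk_1\supset\Bbbk_0$ of cardinality $\aleph_{j-1}$. So $\xi$ comes from some $\xi_1\in\Phi(V_1[t])$, where $V_1$ is the $\Bbbk_1$-span of the basis. Choose $a\in\Bbbk$ transcendental over $\Bbbk_1$. Evaluation at $t=a$ is injective on $V_1[t]$, so $\Phi(V_1[t])\to\Phi(V)$ is injective. This map kills $\xi_1$, since $t-a$ divides $\xi$. Hence $\xi=0$, and the claim follows.

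Let $s\geq1$ and $R=\Bbbk[t_1,\ldots,t_s]$. Apply the claim and \eqref{eqChange} to the subring generated by the first $\min(s,n+1)$ variables. This gives the inequality for $\Spec R$. By Noether normalization and lemma \ref{lemDuality}, it holds for all affine varieties. For any variety $Y$ the sheaves $\mathcal Hom(K,\K_Y^p)$ are flasque. So $E(Y)$ is quasi-isomorphic to the total \v Cech complex of the $E(U)$ for a finite affine cover, and the inequality holds for $Y$.

It remains to prove equality for $\Spec R$. If $E(\Spec R)$ were acyclic, the same reductions would make $E(\mathbb P^s)$ acyclic, contrary to lemma \ref{lemDuality}. Further, $\Ext^i_R(K,R)=\varprojlim^i fR$, where $f$ runs over the non-zero elements of $R$. This group vanishes for $i>s$. It also vanishes for $i>n+1$, as does $\varprojlim^i$ over any directed set of cardinality at most $\aleph_n$ \cite[\S3]{Je}. So $e(\Spec R)\leq\min(s,n+1)$.
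\end{proof}

\begin{thm}\label{thmOverAffine}
If $r\leq n+1$, then $X$ satisfies $(E_r)$. Suppose that there is a proper surjective morphism $f\colon X\to S$ to an affine scheme of dimension $s$. Then $X$ satisfies $(E_r)$ if and only if $\min(r,s)\leq n+1$. The adelic groups of $\F$ on such an $X$ have a normal form if and only if $\F$ is Cohen--Macaulay and $s\leq n+1$.
\end{thm}
\begin{proof}
The first assertion is the inequality of lemma \ref{lemAffine}. By lemmas \ref{lemDuality} and \ref{lemAffine}, for a closed subvariety $Y\subset X$ we have
$$e(Y)=\dim Y-\dim f(Y)+\min(\dim f(Y),n+1).$$
If $s\leq n+1$, this equals $\dim Y$. Let $r,s\geq n+2$. Choose a closed subvariety of $S$ of dimension $n+2$, and let $Y$ be the closure of a closed point of the fiber over its generic point. Then $e(Y)=n+1<\min(r,\dim Y)$, so $(E_r)$ fails. The last assertion follows from theorem \ref{thmNormal}, since $s\leq d$.
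\end{proof}

\begin{example}
Let $X=\Spec\mathbb C[t_1,t_2,t_3]$ and $\F=\OO_X$. The intersection property holds, and it gives
$$H^2\big(Q_{\varnothing,\{1,2,3\}}(\F)\big)\cong\frac{(\A_{12}+\A_{13})\cap\A_{23}}{\A_2+\A_3}.$$
By lemmas \ref{lemPunctual}, \ref{lemDepth} and corollary \ref{corE}, $Q_{\varnothing,\{1,2,3\}}(\F)\simeq E(X)$. Here $n\geq1$ and $e(X)=\min(3,n+1)$. So the distributive law $(\A_{12}+\A_{13})\cap\A_{23}=\A_2+\A_3$ holds if and only if the continuum hypothesis fails.
\end{example}

\subsection{Intersections of adelic groups over a countable field}
In this section $\Bbbk$ is finite or countable. Let $Y$ be a regular variety of positive dimension. Then $\omega_Y^\bullet$ is an invertible sheaf, so $E(Y)\simeq\RHom_Y(K,\OO_Y)$ and $e(Y)\geq1$. There are countably many effective divisors on $Y$. For a cofinal increasing sequence $(Z_i)$ of them we have $K=\varinjlim\OO(Z_i)$, and hence an exact sequence
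\begin{equation}\label{eqMilnor}
0\longrightarrow{\varprojlim}^1H^0(Y,\OO(-Z_i))\longrightarrow H^1(E(Y))\longrightarrow\varprojlim H^1(Y,\OO(-Z_i))\longrightarrow0.
\end{equation}

\begin{lemma}\label{lemTest}
Let $Y$ be open in a regular projective variety $\overline Y$. Suppose that for each ample divisor $A$ on $\overline Y$ and all large $m$ the sheaf $\M=\OO(-mA)$ has two properties: $H^0(Y,\M)=0$, and a class in $H^1(Y,\M)$ whose restriction to every effective divisor on $Y$ vanishes is zero. Then $e(Y)\geq2$.
\end{lemma}
\begin{proof}
Choose the $Z_i$ among the restrictions of such multiples of effective ample divisors. Then the left term of \eqref{eqMilnor} vanishes. The $i$-th component of an element of the right term comes from $H^1(Y,\OO(-Z_i-W))$ for every effective divisor $W$. So it restricts to zero on every $W$, and therefore it is zero.
\end{proof}

We recall some standard facts about curves on a regular projective surface.

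(a) If a non-zero effective divisor $D$ has $D^2\geq0$, then there is a non-zero effective nef divisor supported in $D$, namely a multiple of the positive part of its Zariski decomposition. By the Hodge index theorem, the intersection form is negative semidefinite on the divisors disjoint from it.

(b) If distinct irreducible curves $C_i$, finite in number, have a negative semidefinite intersection matrix, then there are integers $b_i>0$ with $(\sum b_iC_i)\cdot C_j\leq0$ for all $j$. If the matrix is definite, the inequalities can be made strict. If $\bigcup C_i$ is connected, then the kernel of the matrix has dimension at most one, so the number of curves is at most the Picard number plus one. All this follows from the Perron--Frobenius theorem.

\begin{prop}\label{propSurface}
A regular surface $S$ satisfies $e(S)\geq2$ if and only if it carries a non-zero effective divisor $D$ with complete support and $D^2\geq0$.
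\end{prop}
\begin{proof}
By resolution of singularities \cite{Li}, $S$ is the complement of a possibly empty divisor $B$ in a regular projective surface $\overline S$.

\emph{Suppose that there is no such $D$.} We extend the counterexample of \cite{BG}. The intersection form is negative definite on the divisors with complete support in $S$, as one sees by separating their positive and negative parts. So $S$ contains only finitely many complete curves $C_j$, and all its other curves are affine. Choose $\nu$ such that, for every $j$, invertible sheaves on $C_j$ of degree at least $\nu+C_j^2$ have no $H^1$.

Let $\M$ be an invertible sheaf on $S$ of degree at least $\nu$ on every $C_j$, and let $W$ be a non-zero effective divisor. For a component $C$ of $W$ there is an exact sequence
$$0\longrightarrow\M(C-W)|_C\longrightarrow\M|_W\longrightarrow\M|_{W-C}\longrightarrow0.$$
If $W$ has an affine component, take it as $C$; in this case $H^0(W,\M|_W)\neq0$. Otherwise $W^2<0$, and we take $C$ with $W\cdot C<0$. In both cases the left term has no $H^1$. By induction on $W$ we get $H^1(W,\M|_W)=0$.

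By (b), we can choose the cofinal sequence $(Z_i)$ so that $-Z_i\cdot C_j\geq\nu$ for all $i,j$ and each $Z_{i+1}-Z_i$ has an affine component. Then the maps $H^0(\OO_{Z_{i+1}})\to H^0(\OO_{Z_i})$ are surjective with non-zero kernels. So $\varprojlim H^0(\OO_{Z_i})$ is uncountable. If both outer terms of \eqref{eqMilnor} vanished, the countable group $H^0(S,\OO_S)$ would surject onto this limit. Hence $e(S)=1$.

\emph{Suppose that $D$ exists.} By (a), we may assume that $D$ is nef. Enlarge $B$ repeatedly by adding a curve which meets it and is disjoint from $D$. By (a) and (b), this process stops. Denote the result by $B^+$ and put $U=\overline S\setminus B^+$. Every curve $C$ with $D\cdot C=0$ is either a component of $B^+$ or disjoint from $B^+$. So by (b) there is an effective divisor $B'$ with support $B^+$ such that $B'\cdot C\leq0$ for all these $C$.

Let $A$ be ample and $l\geq0$. We claim that $A+tD-lB'$ is nef for large $t$. Since $A\cdot D>0$ and $D\cdot B'=0$, for some $t$ this divisor has positive square and positive product with $A$. Then a multiple of it is effective, so it is negative on only finitely many curves $C$. All of them satisfy $D\cdot C>0$, by the choice of $B'$. As $D$ is nef, it remains to increase $t$.

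By T. Fujita's vanishing theorem \cite{Fu}, there is $m_0$ such that $H^1(\overline S,\omega_{\overline S}(mA+N))=0$ for all $m\geq m_0$ and all nef divisors $N$. Let $m>m_0$ and $\M=\OO(-mA)$. By Serre duality, $H^1(\overline S,\M(lB'-tD))=0$ for each $l$ and all large $t$. Hence
$$H^1(\overline S,\M(lB'))\longrightarrow H^1(tD,\M|_{tD})$$
is injective for large $t$. Also $H^0(\overline S,\M(lB'))=0$, because $(lB'-mA)\cdot D<0$. Since $H^q(U,\M)=\varinjlim_lH^q(\overline S,\M(lB'))$, lemma \ref{lemTest} gives $e(U)\geq2$.

Let $j\colon U\to S$ be the inclusion; it is an affine morphism. The kernel of the map
$$\Ext^1_S(K,\OO_S)\longrightarrow\Ext^1_S(K,j_*\OO_U)=\Ext^1_U(K,\OO_U)=0$$
is a quotient of $\Hom_S(K,j_*\OO_U/\OO_S)$. Let $R$ be the local ring of a closed point of $S\setminus U$. Let $g$ be a local equation of $S\setminus U$, and complete it to a regular sequence $g,h$. Then $h$ is a non-zero-divisor on $R[g^{-1}]/g^{-l}R$. So an element of $g^{-l}R/R$ that is divisible in $R[g^{-1}]/R$ by all powers of $h$ is so divisible in $g^{-l}R/R$. It is zero by Krull's theorem. Therefore $\Hom_S(K,j_*\OO_U/\OO_S)=0$ and $e(S)\geq2$.
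\end{proof}

\begin{prop}\label{propHigher}
Let $Y$ be a variety of dimension $s\geq3$. If $e(S)\geq2$ for every closed surface $S\subset Y$, then $e(Y)\geq2$.
\end{prop}
\begin{proof}
By A.J. de Jong's theorem \cite[Theorem 4.1, Remark 4.2]{dJ}, there is a proper surjective generically finite morphism $Y'\to Y$, where $Y'$ is the complement of a divisor $\bigcup B_i$ in a smooth geometrically irreducible projective variety $\overline Y$ over a finite extension of $\Bbbk$. By lemma \ref{lemDuality}, it is enough to prove that $e(Y')\geq2$, and we are free to make further finite extensions of the field. So we may assume that the $B_i$ are geometrically irreducible.

Fix a very ample divisor $H$. By Bertini's theorems, after a finite extension there are sections $h_1,\ldots,h_{s-2}$ of $\OO(H)$ that cut out a smooth surface $\overline S$ with two properties. The intersections $C_i=B_i\cap\overline S$ are distinct irreducible curves, and the image of $S=\overline S\cap Y'$ in $Y$ is a surface. Then $e(S)\geq2$ by lemma \ref{lemDuality}. By proposition \ref{propSurface} and (a), $S$ contains a non-zero effective nef divisor $D$ of $\overline S$. By (a) and (b), there is $B'=\sum b_iB_i$ with all $b_i>0$ and $B'\cdot C_i\leq0$ for all $i$.

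Put $\Gamma=B'|_{\overline S}$. The sheaf $\OO_\Gamma$ has a finite filtration whose quotients are invertible sheaves on the reduced curves $C_i$. So if $A$ is ample, $m$ is large and $\M=\OO(-mA)$, then
$$H^0\big(\Gamma,\M(lB'-aH)|_\Gamma\big)=0,\qquad H^0\big(\overline S,\M(lB'-aH)|_{\overline S}\big)=0\qquad\text{for all }l,a\geq0.$$
The second equality holds because the degree on $D$ is negative.

Let $\overline S_t$ be the subscheme defined by $h_1^t,\ldots,h_{s-2}^t$. Its structure sheaf has a finite filtration with quotients $\OO_{\overline S}(-aH)$, $a\geq0$. Hence $\M(lB')$ has no sections on $\overline S_t$, and none on the Cartier divisor $B'|_{\overline S_t}$. The latter fact shows that the maps $H^1(\overline S_t,\M(lB'))\to H^1(\overline S_t,\M((l+1)B'))$ are injective. Passing to the colimit, we get an injection
\begin{equation}\label{eqInjS}
H^1(\overline S_t,\M(lB'))\hookrightarrow H^1(\overline S_t\cap Y',\M).
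\end{equation}

Now fix $l$. By Serre vanishing and duality, $H^q(\overline Y,\M(lB'-aH))=0$ for $q<s$ and large $a$. The Koszul resolution of the ideal of $\overline S_t$ then shows that
$$H^q(\overline Y,\M(lB'))\longrightarrow H^q(\overline S_t,\M(lB'))$$
is injective for $q\leq1$ and large $t$. We have $H^q(Y',\M)=\varinjlim_lH^q(\overline Y,\M(lB'))$. For $q=0$ we obtain $H^0(Y',\M)=0$. For $q=1$ we see from \eqref{eqInjS} that a non-zero class in $H^1(Y',\M)$ remains non-zero on $\overline S_t\cap Y'$ for large $t$. So it is non-zero on the divisor $h_1^t=0$, and lemma \ref{lemTest} applies.
\end{proof}

\begin{thm}\label{thmCountable}
Let $\Bbbk$ be finite or countable. Then $\F$ has the intersection property if and only if $\F$ satisfies $(S_2)$ and, for every closed surface $S\subset X$, some (equivalently, every) resolution of singularities of $S$ carries a non-zero effective divisor $D$ with complete support and $D^2\geq0$.
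\end{thm}
\begin{proof}
By corollary \ref{corInter}, we have to describe $(E_2)$. By lemma \ref{lemAffine}, it imposes nothing on points and curves. By proposition \ref{propHigher}, it is equivalent to $e(S)\geq2$ for all closed surfaces $S\subset X$. By lemma \ref{lemDuality}, $e(S)$ does not change when $S$ is replaced by a resolution. It remains to apply proposition \ref{propSurface}.
\end{proof}

\begin{example}
Over a countable field, formula \eqref{eqParshin} holds for locally free sheaves on the complement of a finite set in a normal projective variety. On the total space of a line bundle $L$ over a smooth projective curve it holds if and only if $\deg L\geq0$. Indeed, the zero section has self-intersection $\deg L$, and for $\deg L<0$ it is the only complete curve.
\end{example}

\end{document}
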